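\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ln}{\mathcal{L}_n(\alpha)}
\newcommand{\rh}{\hat{\rho}_j(\alpha,\beta)}

\begin{document}

\title[The mean number of tuples of late points]
{A short proof of the exponents for tuples of late points in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Dembo, Okada found the growth exponent of the expected
number of $j$-tuples of nearby late points of a simple random walk on the
two-dimensional torus. We give a short, self-contained proof that uses neither
excursions nor ultrametric matrices. It determines the expectation up to a
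factor of order $(\log n)^{j-1}$.
\end{abstract}

\maketitle

\section{Introduction}

A site of the torus $\Z_n^2=\Z^2/n\Z^2$ is called $\alpha$-late if a simple
random walk has not reached it after a fraction $\alpha$ of the typical cover
time. Let $\Ln$ be the set of these sites (see \eqref{late} below). One way to
measure how they cluster is to count, for $0<\alpha,\beta<1$ and
$j\in\mathbb{N}$, the tuples $\vec{x}=(x_1,\ldots,x_j)$ of late points with
small diameter:
\begin{equation}\label{count}
Z_n:=|\{\vec{x}\in\Ln^j : d(x_i,x_l)\le n^\beta\text{ for all }1\le i,l\le j\}|.
\end{equation}
The subject of this paper is the growth of $E[Z_n]$.

For pairs, the exponent of the mean goes back to Brummelhuis and Hilhorst
\cite{BH}. Dembo, Peres, Rosen, and Zeitouni \cite{DPRZ2} found the exponent of
the typical number of pairs, which can be smaller. Dembo \cite{D1,D2} raised
the problem for general $j$, and Okada \cite{Ok} determined the exponent of the
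mean. The proof in \cite{Ok}, the only earlier one we know for general $j$, has
two parts. First, excursion estimates from \cite{DPRZ2} are used to express the
probability that $j$ given points are late through a capacity, the sum of the
entries of the inverse of a matrix of Green's functions. Second, these matrices
are approximated by ultrametric ones, and a series of inductions counts the
configurations of each type and minimizes the capacity.

It is well known that spectral theory offers another route to estimates of the
first kind. This approach to hitting times from stationarity was developed by
Aldous and Brown \cite{AB}; see also \cite[Chapter 3]{AF} and the refinement by
Berestycki, Hermon, and Teyssier \cite{BHT}. On $\Z_n^2$, Zhou
\cite[Chapter I]{Zh} recently compared the principal eigenvalue of the killed
walk with the capacity for the zero-average Green's function. Such estimates
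still leave the second part, the summation over all configurations.

Our observation is that the capacity need not be computed or minimized. We
place equal charges at $x_1,\ldots,x_j$ and keep only the largest and the
smallest value of their potential at these points. The resulting upper bound
depends only on the distances from \emph{one} point of the tuple to the others,
so the sum over configurations is dominated by a product of one-point sums.
The other ingredients are standard, and we prove all of them below.

\section{Known results and main results}

We keep the main notation of \cite{Ok}. Thus $d$ is the Euclidean distance on
$\Z_n^2$, and $r^+:=\max\{r,1\}$. The simple random walk $(S_m)_{m\ge0}$ on
$\Z_n^2$ has law $P^z$ when it starts at $z$, and $P:=P^0$. Its law is $P^\mu$
when $S_0$ has the uniform distribution $\mu$. The corresponding expectations
are $E^z$, $E$, and $E^\mu$. For a site $x$ and a set $X$, put
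\[
T_x:=\inf\{m\ge1:S_m=x\},\qquad H_X:=\inf\{m\ge0:S_m\in X\}.
\]
Positive constants $c,C$, and those implicit in $O(\cdot)$, depend at most on
$\alpha,\beta,j$ and may change from line to line.

By the theorem of Dembo, Peres, Rosen, and Zeitouni \cite{DPRZ1}, the ratio
$\max_xT_x/(n\log n)^2$ tends to $4/\pi$ in probability. We do not use this
result, but it explains the definition
\begin{equation}\label{late}
\Ln:=\Big\{x\in\Z_n^2: T_x\ge\frac{4\alpha}{\pi}(n\log n)^2\Big\}.
\end{equation}

\begin{thm}\label{main}
Let $0<\alpha,\beta<1$ and $j\in\mathbb{N}$. For all sufficiently large $n$,
\begin{equation}\label{bounds}
c\,n^{\rh}\le E[Z_n]\le C\,n^{\rh}(\log n)^{j-1},
\end{equation}
where $\hat{\rho}_1(\alpha,\beta):=2-2\alpha$ and, for $j\ge2$,
\[
\rh:=
\begin{cases}
2+2(j-1)\beta-\dfrac{2j\alpha}{(1-\beta)(j-1)+1}
 &\text{if }\beta\le1+\dfrac{1-\sqrt{j\alpha}}{j-1},\\[3mm]
2(j+1-2\sqrt{j\alpha})
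 &\text{if }\beta\ge1+\dfrac{1-\sqrt{j\alpha}}{j-1}.
\end{cases}
\]
In particular, $\log E[Z_n]/\log n\to\rh$ as $n\to\infty$.
\end{thm}

\begin{rem}
The last assertion is \cite[Theorem 2.1]{Ok}. As there, the tuples in
\eqref{count} may have repeated entries. They need no separate treatment below.
\end{rem}

The exponent enters the proof only through the formula
\begin{equation}\label{var}
\rh=\max_{0\le s\le(j-1)\beta}F(s),\qquad F(s):=2+2s-\frac{2\alpha j}{j-s},
\end{equation}
which also appears in \cite{Ok} and is checked in the Appendix. For
$\vec{x}\in(\Z_n^2)^j$, define $s_i=s_i(\vec{x})$ by
\begin{equation}\label{si}
n^{s_i}=\prod_{l\ne i}d(x_i,x_l)^+,
\qquad\text{and set}\quad
\underline{s}:=\min_is_i,\quad\overline{s}:=\max_is_i.
\end{equation}
All these numbers lie in $[0,j-1]$. The proof has two steps.

\smallskip
(I) \emph{The probability that a given tuple is late.} Optional stopping bounds
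the mean hitting time of $\{x_1,\ldots,x_j\}$ in terms of $\underline{s}$ and
$\overline{s}$. Since the hitting time is nearly exponential,
$P^\mu(\vec{x}\in\Ln^j)$ lies between constant multiples of
$n^{-2\alpha j/(j-\overline{s})}$ and $n^{-2\alpha j/(j-\underline{s})}$
(Proposition \ref{key}).

\smallskip
(II) \emph{The sum over tuples.} By \eqref{var}, the latter quantity is at most
$n^{\rh-2}n^{-2\underline{s}}$ for every tuple of diameter at most $n^\beta$.
By \eqref{si}, $n^{-2\underline{s}}$ is a product of $j-1$ inverse squared
distances from a common point, and each factor sums to $O(\log n)$. For the
lower bound, we count the tuples contained in discs of a suitable radius.

\section{Basic properties}

This section contains two standard facts about the walk on $\Z_n^2$, $n\ge3$.

\subsection{Hitting probabilities}

The first lemma converts bounds on a mean hitting time into bounds on its tail.
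It is an elementary variant of the exponential approximations in \cite{AB,AF}.

\begin{lem}\label{tail}
Let $X$ be a non-empty proper subset of $\Z_n^2$. Suppose that
$1<a\le E^\mu[H_X]$ and $\max_zE^z[H_X]\le b$. Then, for every integer $t\ge0$,
\[
\Big(\frac ab\Big)^2\Big(1-\frac1a\Big)^{t+1}
\le P^\mu(H_X>t)\le\Big(1-\frac1b\Big)^t.
\]
\end{lem}

\begin{proof}
Let $Q$ be the transition matrix of the walk restricted to $X^c$. It is
symmetric and has nonnegative entries. With
$\langle f,f'\rangle:=n^{-2}\sum_{z\notin X}f(z)f'(z)$, we have
$P^\mu(H_X>t)=\langle1,Q^t1\rangle$ and $\langle1,1\rangle\le1$. On $X^c$, the
function $h(z):=E^z[H_X]$ satisfies
\[
1\le h\le b,\qquad Qh=h-1\le(1-1/b)h.
\]

Let $Qf=\lambda f$ with $f\ne0$, and scale $f$ so that $|f|\le h$ with equality
at some $z$. Then $|\lambda|h(z)=|Qf(z)|\le Qh(z)\le(1-1/b)h(z)$. Hence $Q$ has
operator norm at most $1-1/b$, which gives the upper bound.

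Next, $\langle h,1\rangle=E^\mu[H_X]\ge a$, so the Cauchy--Schwarz inequality
gives $\langle h,h\rangle\ge\langle h,1\rangle^2\ge a\langle h,1\rangle\ge a^2$.
Consequently,
\[
\frac{\langle h,Qh\rangle}{\langle h,h\rangle}
=1-\frac{\langle h,1\rangle}{\langle h,h\rangle}\ge1-\frac1a>0.
\]
For even $t$, expand $h$ in an orthonormal eigenbasis of $Q$ and apply Jensen's
inequality to the convex function $\lambda\mapsto\lambda^t$. We get
\[
b^2\langle1,Q^t1\rangle\ge\langle h,Q^th\rangle
\ge\langle h,h\rangle
\bigg(\frac{\langle h,Qh\rangle}{\langle h,h\rangle}\bigg)^t
\ge a^2\Big(1-\frac1a\Big)^t.
\]
For odd $t$, use $P^\mu(H_X>t)\ge P^\mu(H_X>t+1)$.
\end{proof}

\subsection{The Green's function}

The second lemma is the familiar logarithmic estimate for the zero-average
Green's function. We include the usual Fourier argument; similar computations
appear in \cite[Chapter I]{Zh} and, for the continuous torus, in
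\cite[Lemma 4]{Sch}.

\begin{lem}\label{green}
There is a function $g:\Z_n^2\to\mathbb{R}$ such that
\begin{equation}\label{poisson}
\sum_zg(z)=0,\qquad E^z[g(S_1)]=g(z)+n^{-2}\quad\text{for }z\ne0,
\end{equation}
and, uniformly in $n$ and $z$,
\begin{equation}\label{log}
g(z)=\frac2\pi\log\frac{n}{d(0,z)^+}+O(1).
\end{equation}
In particular, $g\ge-C_0$ for an absolute constant $C_0$.
\end{lem}

\begin{proof}
Identify $\Z_n^2$ with $\Lambda:=\Z^2\cap(-n/2,n/2]^2$, so that $d(0,z)=|z|$.
For $k\in\Lambda$, the function $e_k(z):=\cos(2\pi k\cdot z/n)$ satisfies
$E^z[e_k(S_1)]=(1-\lambda_k)e_k(z)$, where
$\lambda_k:=\sin^2(\pi k_1/n)+\sin^2(\pi k_2/n)$. Define
\[
g(z):=\sum_{k\in\Lambda\setminus\{0\}}\frac{e_k(z)}{n^2\lambda_k}.
\]
Then \eqref{poisson} holds, because $\sum_ze_k(z)=0$ for $k\ne0$ and
$\sum_{k\ne0}e_k(z)=-1$ for $z\ne0$.

From $n^2\lambda_k\ge4|k|^2$ and $n^2\lambda_k=\pi^2|k|^2+O(|k|^4/n^2)$, we get
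$(n^2\lambda_k)^{-1}=(\pi|k|)^{-2}+O(n^{-2})$. Thus
\[
\pi^2g(z)=\sum_{k\in\Lambda\setminus\{0\}}\frac{e_k(z)}{|k|^2}+O(1).
\]
Split this sum at $R:=n/(2|z|^+)\in[1/2,n/2]$. Since $e_k(z)=1+O(|k|^2/R^2)$,
the terms with $|k|<R$ contribute
\[
\sum_{0<|k|<R}|k|^{-2}+O(1)=2\pi\log R+O(1).
\]
It remains to show that the terms with $|k|\ge R$ contribute $O(1)$. If $z=0$,
there are at most $n^2$ of them, each at most $4/n^2$. If $z\ne0$, assume by
symmetry that $|z_1|\ge|z_2|$, and fix $k_2$. Summing a geometric series shows
that the sum of $e_k(z)$ over any interval of values of $k_1$ has modulus at
most
\[
\frac1{|\sin(\pi z_1/n)|}\le\frac n{2|z_1|}\le\sqrt2R.
\]
The values of $k_1$ with $k\in\Lambda$ and $|k|\ge R$ split into at most two
intervals, on each of which $|k|^{-2}$ is monotone and at most
$\max\{R,|k_2|\}^{-2}$. By summation by parts, they contribute
$O(R\max\{R,|k_2|\}^{-2})$. The sum of these bounds over $k_2\in\Z$ is $O(1)$.
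\end{proof}

\section{Proof of Theorem \ref{main}}

We carry out step (I) in Section \ref{estimates} and step (II) in Section
\ref{sum}.

\subsection{Estimates for a given tuple}\label{estimates}

Recall $\underline{s}$ and $\overline{s}$ from \eqref{si}.

\begin{prop}\label{key}
For all sufficiently large $n$ and all $\vec{x}\in(\Z_n^2)^j$,
\[
c\,n^{-2\alpha j/(j-\overline{s})}
\le P^\mu(\vec{x}\in\Ln^j)
\le C\,n^{-2\alpha j/(j-\underline{s})}.
\]
\end{prop}

We first bound the mean hitting times that Lemma \ref{tail} requires. Given
$\vec{x}$, let
\[
X:=\{x_1,\ldots,x_j\},\qquad u(z):=\frac1j\sum_{l=1}^jg(z-x_l),
\]
where repeated entries are counted with multiplicity in $u$, and set
\[
a:=n^2\min_iu(x_i),\qquad b:=n^2\Big(\max_iu(x_i)+C_0\Big).
\]

\begin{lem}\label{mean}
We have $a\le E^\mu[H_X]$ and $\max_zE^z[H_X]\le b$.
\end{lem}

\begin{proof}
By \eqref{poisson}, $E^z[u(S_1)]=u(z)+n^{-2}$ for $z\notin X$. Hence
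$n^2u(S_m)-m$, stopped at $H_X$, is a martingale. Letting $m\to\infty$ and
using bounded and monotone convergence, we find that for every $z$,
\[
E^z[H_X]=n^2\big(E^z[u(S_{H_X})]-u(z)\big).
\]
Here $S_{H_X}$ is one of the points $x_i$. The first claim follows on averaging
over $z$, since $\sum_zu(z)=0$. The second follows from $u\ge-C_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $t:=\lceil4\alpha(n\log n)^2/\pi\rceil-2$. All of $x_1,\ldots,x_j$ are late
exactly when $S_1,\ldots,S_{t+1}$ avoid $X$. By stationarity,
\[
P^\mu(\vec{x}\in\Ln^j)=P^\mu(H_X>t).
\]
By \eqref{log} and \eqref{si}, uniformly in $\vec{x}$,
\[
u(x_i)=\frac{2(j-s_i)}{\pi j}\log n+O(1).
\]
Since $1\le j-s_i\le j$, both $a$ and $b$ lie between $cn^2\log n$ and
$Cn^2\log n$ for large $n$, and
\[
\frac{t+1}a=\frac{2\alpha j}{j-\overline{s}}\log n+O(1),\qquad
\frac tb=\frac{2\alpha j}{j-\underline{s}}\log n+O(1).
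\]
Moreover, $a/b\ge c$ and $(t+1)/a^2=O(n^{-2})$. Lemmas \ref{tail} and
\ref{mean} therefore give
\[
c\,e^{-(t+1)/a}\le P^\mu(H_X>t)\le e^{-t/b},
\]
and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sum}

Let $\mathcal{E}_n$ be the set of $\vec{x}\in(\Z_n^2)^j$ whose mutual distances
are all at most $n^\beta$. Translating the path translates $\Ln$ and leaves
$Z_n$ unchanged. So the law of $Z_n$ does not depend on the starting point, and
\begin{equation}\label{dec}
E[Z_n]=E^\mu[Z_n]=\sum_{\vec{x}\in\mathcal{E}_n}P^\mu(\vec{x}\in\Ln^j).
\end{equation}
We abbreviate $\rh$ to $\hat{\rho}$.

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
If $\vec{x}\in\mathcal{E}_n$, then $0\le\underline{s}\le(j-1)\beta$, so
$F(\underline{s})\le\hat{\rho}$ by \eqref{var}. Proposition \ref{key} and
\eqref{si} give
\[
P^\mu(\vec{x}\in\Ln^j)\le Cn^{\hat{\rho}-2-2\underline{s}}
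\le Cn^{\hat{\rho}-2}\sum_{i=1}^j\prod_{l\ne i}\frac1{(d(x_i,x_l)^+)^2}.
\]
We sum the right-hand side over all of $(\Z_n^2)^j$. In the $i$th term, we sum
first over the $x_l$ with $l\ne i$ and then over the $n^2$ values of $x_i$. By
\eqref{dec},
\[
E[Z_n]\le Cj\,n^{\hat{\rho}}
\bigg(\sum_{z\in\Z_n^2}\frac1{(d(0,z)^+)^2}\bigg)^{j-1}
\le Cn^{\hat{\rho}}(\log n)^{j-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
By \eqref{var}, there is $\gamma\in[0,\beta]$ such that $s:=(j-1)\gamma$
satisfies $F(s)=\hat{\rho}$. Choose $x_1$ freely and $x_2,\ldots,x_j$ within
distance $n^\gamma/2$ of $x_1$. There are at least $cn^{2+2s}$ such tuples. In
each of them all mutual distances are at most $n^\gamma$, so
$\vec{x}\in\mathcal{E}_n$ and $\overline{s}\le s$. By \eqref{dec} and
Proposition \ref{key},
\[
E[Z_n]\ge c\,n^{2+2s}\,n^{-2\alpha j/(j-s)}=c\,n^{\hat{\rho}}.\qedhere
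\]
\end{proof}

\section{Appendix}

\subsection{The formula for the exponent}

We verify \eqref{var}. For $j=1$, it reads $F(0)=2-2\alpha$. Let $j\ge2$. Since
$F'(s)=2-2\alpha j/(j-s)^2$, the function $F$ increases on $[0,s_*]$ and
decreases on $[s_*,j)$, where $s_*:=j-\sqrt{j\alpha}>0$. The condition
$(j-1)\beta\le s_*$ is equivalent to $\beta\le1+(1-\sqrt{j\alpha})/(j-1)$. When
it holds, the maximum in \eqref{var} is
\[
F((j-1)\beta)=2+2(j-1)\beta-\frac{2j\alpha}{(1-\beta)(j-1)+1}.
\]
Otherwise the maximum is $F(s_*)=2(j+1-2\sqrt{j\alpha})$.

\end{document}
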